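\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S^d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\DMS}[1]{\mu_{\mathrm{DMS}}^{#1}}
\newcommand{\DKRV}[1]{\mu_{\mathrm{DKRV}}^{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Two perspectives of the quantum sphere\\ at criticality and in every dimension}
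\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unit area quantum sphere can be built from the Liouville path integral or from a Bessel excursion. Aru, Huang and Sun showed that the two constructions agree in dimension two for $\gamma<2$. We prove that they agree in every dimension $d$, for every $\gamma\in(0,\sqrt{2d}]$ and for any number $k\ge3$ of marked points. This includes the critical value, $\gamma=2$ in the plane, where the volume is a critical multiplicative chaos and all insertions saturate the Seiberg bound. We also show that this sphere is universal: the chaos of a general log-correlated Gaussian field, conditioned to have large mass and viewed from two typical points, converges to it.
\end{abstract}

\section{Introduction}

Liouville quantum gravity studies random volume forms $e^{\gamma h(x)}dx$, where $h$ is a log-correlated Gaussian field. In dimension two its basic compact object is the unit area quantum sphere, the expected scaling limit of many random planar maps. There are two ways to define it.

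David, Kupiainen, Rhodes and Vargas \cite{DKRV} start from the Liouville path integral. They add logarithmic singularities of weights $\alpha_i$ at prescribed points, reweight by a power of the total volume, and normalize. The weights must satisfy the Seiberg bound $\alpha_i<Q$. Insertions of weight exactly $Q$ were constructed in \cite{DKRVQ}, where it is pointed out that these are the insertions needed for planar maps at $\gamma=2$. Cercl\'e \cite{CerD} extended the path integral to spheres of even dimension.

Duplantier, Miller and Sheffield \cite{DMS} consider surfaces up to conformal maps. They encode the radial part of the field by a Bessel excursion and sample further marked points from the area. Critical quantum disks were studied in \cite{AHPS}. A recent preprint \cite{OAI} constructs a critical sphere as the limit of the subcritical ones when $\gamma\uparrow2$, and shows that its marked points can be resampled. For even $d>2$ and subcritical $\gamma$, Bertacco and Gwynne \cite{BG} constructed quantum cones, the infinite volume relatives of the sphere.

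Aru, Huang and Sun \cite{AHS} proved that the two spheres with three marked points coincide for $d=2$ and $\gamma<2$. Cercl\'e \cite{CerDisk} proved the analogue for the disk, whose boundary length is a chaos in dimension one. Ang, Holden and Sun \cite{AHS2} found a shorter proof, based on the uniform embedding. It allows a general weight below $Q$ at the two ends of the excursion, and it also describes spheres with other numbers of marked points. All these results concern planar free fields with $\gamma<2$. At $\gamma=2$ their ingredients degenerate together: the area has infinite mean, the radial drift vanishes, and every insertion has weight $Q$. To our knowledge the equivalence was known neither at $\gamma=2$ nor for $d\ge3$.

A third definition, proposed by Sheffield \cite{She}, is to condition a free field to have very large area. For the planar free field with $\gamma<2$, it is shown in \cite{DMS} that this yields the quantum sphere. For general log-correlated fields, the probability of the conditioning event was found by Wong \cite{Wong,WongC}, following Rhodes and Vargas \cite{RV}. Here we determine the measure itself on that event.

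\subsection{Outline and main results}

Let $d\ge1$, $\gamma_c=\sqrt{2d}$ and $\gamma\in(0,\gamma_c]$, and put
\[
Q=\frac d\gamma+\frac\gamma2,\qquad p=\frac{2d}{\gamma^2}=1+\frac{2(Q-\gamma)}\gamma .
\]
Thus $\gamma\le Q$, with equality exactly when $\gamma=\gamma_c$. Write $\Sph=\R^d\cup\{\infty\}$, and let $e_1$ be the first basis vector. For a finite measure $\mu$, let $|\mu|$ be its mass and $\bar\mu=\mu/|\mu|$. For $w\ne0$ let $\psi_w=|w|^{-1}O$, where $O$ is an independent rotation chosen uniformly among those taking $w/|w|$ to $e_1$. For $d=2$ this is $z\mapsto z/w$, and for $d=1$ we use the same formula.

Both objects are defined in Section~\ref{sec:two}. We write $\DKRV{\ba}$ for the law of the unit volume Liouville measure with weights $\ba$ at points $\bz$, and $\Pi^\ba_\bz(1)$ for its partition function. A weight equal to $Q$ is understood as a limit of smaller weights at fixed $\gamma$. We write $\DMS{k,\alpha}$ for the law of the Bessel sphere with weight $\alpha$ at its two ends and $k-2$ further points sampled from the volume. The usual sphere is $\DMS k=\DMS{k,\gamma}$.

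\begin{theorem}\label{thm:main}
For every $d\ge1$ and $\gamma\in(0,\sqrt{2d}]$,
\[
\DMS3=\DKRV{\gamma,\gamma,\gamma},
\]
where both sides have their marked points at $\infty,0,e_1$.

More generally, let $\alpha\in(\gamma/2,Q]$, $k\ge3$ and $\ba=(\alpha,\alpha,\gamma,\dots,\gamma)$. Embed $\DMS{k,\alpha}$ so that its marked points are $\bz=(\infty,0,e_1,z_3,\dots,z_{k-1})$. Then $(z_3,\dots,z_{k-1})$ has density proportional to $\Pi^\ba_\bz(1)$, and given these points the volume measure has law $\DKRV\ba$.
\end{theorem}

The next theorem gives a characterization of this law that refers to neither construction. Let $X$ be a centered Gaussian field on an open set $D\subset\R^d$ with covariance
\begin{equation}\label{eq:cov}
-\log|x-y|+f(x,y).
\end{equation}
Call $X$ \emph{admissible} if $f$ is continuous and, in the case $\gamma=\gamma_c$, lies in $H^{d+\eps}_{\rm loc}(D\times D)$ for some $\eps>0$. This is the standard hypothesis under which the critical chaos is constructed.

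\begin{theorem}\label{thm:univ}
Let $d\ge1$ and $\gamma\in(0,\sqrt{2d}]$, and let $X$ be admissible. Let $U$ be a nonempty bounded open set with $\overline U\subset D$ and Lebesgue null boundary, and let $M$ be the chaos of $X$ on $U$. Condition on $|M|>\lambda$, sample $x,y$ independently from $\bar M$, and let $\rho$ be the image of $\bar M$ under $\psi_{y-x}(\cdot-x)$.

As $\lambda\to\infty$, the triple $(x,|M|/\lambda,\rho)$ converges in law, for the weak topology on $\Sph$ in the last entry. The three limits are independent. The first has density proportional to $e^{pd\,f(x,x)}$ on $U$, the second has density $pv^{-p-1}$ on $(1,\infty)$, and the third has law $\DKRV{\gamma,\gamma,\gamma}$ with marked points $\infty,0,e_1$.
\end{theorem}

\begin{proposition}\label{prop:cont}
As $\gamma\uparrow\gamma_c$, the law $\DKRV{\gamma,\gamma,\gamma}$ converges weakly to the law $\DKRV{\gamma_c,\gamma_c,\gamma_c}$ constructed at $\gamma=\gamma_c$.
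\end{proposition}

\begin{remark}
For $d=2$, Proposition~\ref{prop:cont} identifies the area measure of the critical sphere of \cite{OAI} as the unit volume Liouville measure with three insertions of weight $Q=2$. No result of \cite{OAI} is used below.
\end{remark}

\begin{remark}
The Liouville measure is M\"obius covariant (Lemma~\ref{lem:cov}). Hence the three marked points of $\DMS3$ are exchangeable, also at $\gamma_c$. In Theorem~\ref{thm:univ}, the rest of the domain therefore becomes a typical point of the limiting sphere.
\end{remark}

The proofs use a family of measures $\W_a$, $a\ge0$, on paths. For $a>0$ it is a multiple of the law of Brownian motion with drift $-a$, while $\W_0$ is infinite. The measure $\W_0$ describes an insertion of weight $Q$ (Section~\ref{sec:limit}). It also describes a typical point of the critical chaos and an end of the critical Bessel sphere (Section~\ref{sec:equi}). Section~\ref{sec:univ} proves Theorem~\ref{thm:univ} and Proposition~\ref{prop:cont}.

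Several ideas come from earlier work. The plan of embedding uniformly and then adding a point is that of \cite{AHS2}. The measure $\W_0$ is one half of the penalization measure of \cite{NRY}. Bessel processes describe $Q$-insertions already in \cite{DKRVQ}, where the insertion is regularized. We instead let the weight increase to $Q$, as is done for boundary insertions in \cite{ASY}. In Section~\ref{sec:univ}, the use of the rooted measure and Williams' decomposition follows \cite{RV,WongC}, and the use of Gaussian interpolation to freeze $f$ follows \cite{Wong}.

\section{Two perspectives of the unit volume quantum sphere}\label{sec:two}

We allow infinite measures and use probabilistic language for them. The letter $C$ denotes a positive finite constant that may change from line to line.

\subsection{Log-correlated fields and their chaos}

Let $X$ be admissible, and let $X_\eps$ be its convolution at scale $\eps$ with a fixed smooth, radial, compactly supported mollifier. The chaos of $X$ is
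\begin{equation}\label{eq:gmc}
\mu_X=\lim_{\eps\to0}n_\eps\,\eps^{\gamma^2/2}e^{\gamma X_\eps(x)}dx,
\end{equation}
where $n_\eps=1$ if $\gamma<\gamma_c$ and $n_\eps=\sqrt{\log(1/\eps)}$ if $\gamma=\gamma_c$. If $g$ is continuous, possibly random, then $\mu_{X+g}=e^{\gamma g}\mu_X$. If $g$ is continuous off a finite set, we use the same formula and put no mass on that set.

We use the following known facts. See \cite{Kah,RVrev,Ber} for $\gamma<\gamma_c$. For $\gamma=\gamma_c$ see \cite{DRSV1,DRSV2,JSW,APS,Lac} and the survey \cite{Pow}.
\begin{itemize}
\item[(G1)] The limit \eqref{eq:gmc} exists in probability for the vague topology. It has no atoms and does not charge any given Lebesgue null set. The mass of a ball with closure in $D$ has finite moments of all orders $q\in(-\infty,p)$.
\item[(G2)] If $f$ is smooth, then as $\gamma\uparrow\gamma_c$ the $\gamma$-chaos divided by $\gamma_c-\gamma$ converges in probability to a positive constant times the critical chaos.
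\item[(G3)] If $f$ is smooth and $\psi$ is a M\"obius map, then $\psi_*\mu_{X\circ\psi+Q\log|\psi'|}=\mu_X$. For similarities this is clear from \eqref{eq:gmc}. In general it follows from uniqueness of the subcritical chaos and (G2).
\end{itemize}

\paragraph{Layers.} Fix a smooth, radial, radially nonincreasing, positive definite function $J$ on $\R^d$ with $J(0)=1$, vanishing outside the unit ball. The \emph{layers} are centered Gaussian fields $X_{t,t'}$, additive in the interval $[t,t']$ and independent over disjoint intervals, with covariance $\int_t^{t'}J(e^u(x-y))du$. We write $dX_u$ for their increments and set $X_{t',t}=-X_{t,t'}$. Put
\[
\kappa(dv)=-\tfrac{d}{dv}J(e^ve_1)\,dv,\qquad \bar\kappa=\int v\,\kappa(dv),\qquad b(x)=\int_{-\infty}^0\big(1-J(e^ux)\big)du .
\]
Then $\kappa$ is a probability measure on $(-\infty,0]$ with density at most $Ce^{2v}$. The function $b$ is smooth and $b(0)=0$. The field $X_{T,\infty}$ is admissible, with
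\begin{equation}\label{eq:fT}
f_T(x,y)=\bar\kappa-T+b(e^T(x-y)).
\end{equation}
Its chaos has a martingale description \cite{Kah,DRSV1,DRSV2,Lac}.
\begin{itemize}
\item[(G4)] Let $Y^x_u=X_{T,T+u}(x)-Qu$. If $\gamma<\gamma_c$, then $e^{\gamma Y^x_u+du}dx$ is a uniformly integrable martingale on bounded sets; call its limit $M_T$. If $\gamma=\gamma_c$, the same holds for each $r>0$ for
\[
(r-Y^x_u)\,\1\{\textstyle\sup_{[0,u]}Y^x<r\}\,e^{\gamma Y^x_u+du}dx ,
\]
and the limits $M^r_T$ increase as $r\to\infty$ to a measure $M_T$. In both cases $\mu_{X_{T,\infty}}=Ce^{-\gamma^2T/2}M_T$, where $C$ does not depend on $T$. (In these exponents $du$ is the product of $d$ and $u$.)
\end{itemize}

For fixed $z$, the process $u\mapsto X_{0,u}(z)$ is a two-sided Brownian motion, which we call the \emph{spine} at $z$. It is independent of the remainder $dX_u(\cdot)-J(e^u(\cdot-z))dX_u(z)$. To \emph{replace} a stretch of the spine by another path means to keep the remainder and to rebuild the layers with the new path. Let
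\[
Z_z(y)=\int_\R\big(dX_u(z+y)-J(e^uy)\,dX_u(z)\big),\qquad y\ne0 .
\]
The law of $Z_z$ does not depend on $z$, and it is invariant under dilations and orthogonal maps. The part $u<T$ of this integral is a smooth field on $\R^d$ that vanishes at $0$.

\paragraph{Pinned fields.} A \emph{pinned field} is a centered Gaussian field on $\R^d$ with covariance $-\log|x-y|+\ell(x)+\ell(y)$, where $\ell$ is continuous. Subtracting the average against a fixed test function gives a field whose law does not depend on $\ell$, and whose $f$ is smooth. This defines the chaos of any pinned field. Our main example is
\begin{equation}\label{eq:h}
h=X_{0,\infty}+\int_{-\infty}^0\big(dX_u-dX_u(0)\big),\qquad \ell=b+\bar\kappa/2 .
\end{equation}
For a path $Y$ on $\R$ define the radial function
\begin{equation}\label{eq:K}
\K Y(y)=\int Y_{v-\log|y|}\,\kappa(dv).
\end{equation}
If $B$ is the spine at $0$, integration by parts gives $h=\K B+Z_0$.

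\subsection{David--Kupiainen--Rhodes--Vargas' approach}

Let $\bz=(z_0,\dots,z_n)$ be distinct points with $z_0=\infty$. Give them weights $\alpha_i<Q$, and set $s=\sum_{i=0}^n\alpha_i-2Q$. A point of weight zero has no effect, so marking $\infty$ is no restriction. For a pinned field $h$ let
\[
h_L=h+s\ell-\sum_{i=1}^n\alpha_i\log|\cdot-z_i| .
\]
Its chaos has finite mass, by Lemmas~\ref{lem:gir} and~\ref{lem:key} below. For functions $F\ge0$ on the compact space of probability measures on $\Sph$, put
\[
\Pi^\ba_\bz(F)=\prod_{1\le i<j\le n}|z_i-z_j|^{-\alpha_i\alpha_j}\;\E\big[F(\bar\mu_{h_L})\,|\mu_{h_L}|^{-s/\gamma}\big].
\]
The power of the mass comes from the following change of variables, valid for any field $\phi$ of finite positive mass:
\begin{equation}\label{eq:zero}
\int_\R e^{sc}F(\bar\mu_{c+\phi})\,g(|\mu_{c+\phi}|)\,dc=F(\bar\mu_\phi)\,|\mu_\phi|^{-s/\gamma}\cdot\frac1\gamma\int_0^\infty g(v)v^{s/\gamma-1}dv .
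\end{equation}

\begin{definition}
When $\Pi^\ba_\bz(1)<\infty$, set $\DKRV\ba=\Pi^\ba_\bz/\Pi^\ba_\bz(1)$. If some weights equal $Q$ and $s>0$, we use the limit $\Pi^\ba_\bz$ given by Theorem~\ref{thm:sat}.
\end{definition}

For $d=2$, $\gamma<2$ and weights below $Q$, this is the definition used in \cite{DKRV,AHS}. The next lemma is also proved there in that case.

\begin{lemma}\label{lem:cov}
The measure $\Pi^\ba_\bz$ does not depend on the pinned field. If $\psi$ is a M\"obius map with $\infty\in\psi(\bz)$, and each point keeps its weight, then $\Pi^\ba_{\psi(\bz)}(F)=C\,\Pi^\ba_\bz(F\circ\psi_*)$ with $C$ independent of $F$.
\end{lemma}

\begin{proof}
Let $-N$ be the average of $h$ against a fixed test function. Then $h+N$ is pinned, with $\ell'=\ell+\Cov(h,N)+\frac12\Var N$. A shift of $c$, Girsanov's theorem and a second shift of $c$ give, for any functional $G\ge0$,
\begin{align*}
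\int e^{sc}\,\E[G(c+h+N+s\ell')]\,dc&=\int e^{sc}\,\E[e^{-sN}G(c+h+s\ell')]\,dc\\
&=\int e^{sc}\,\E[G(c+h+s\ell)]\,dc .
\end{align*}
The left side does not depend on the choice of $h$, so \eqref{eq:zero} gives the first claim.

If $\psi$ is a similarity, then $h\circ\psi^{-1}$ is pinned. Up to a deterministic additive constant, $h_L\circ\psi^{-1}$ is the corresponding field with insertions at $\psi(\bz)$, and we apply (G3). It remains to treat the inversion $\iota(x)=x/|x|^2$ with $z_1=0$. For $h$ as in \eqref{eq:h}, the field $\tilde h=h\circ\iota$ is pinned with $\tilde\ell=\ell\circ\iota+\log|\cdot|$, which is constant near $0$. Up to an additive constant,
\[
h_L\circ\iota+Q\log|\iota'|=\tilde h+s\tilde\ell-\alpha_0\log|\cdot|-\sum_{i\ge2}\alpha_i\log|\cdot-\iota(z_i)| ,
\]
and (G3) applies again.
\end{proof}

\subsection{Duplantier--Miller--Sheffield's approach}

A \emph{radial decomposition} is a pair $(\kappa,Z)$ as follows. The probability measure $\kappa$ on $\R$ satisfies $\int e^{|v|}\kappa(dv)<\infty$. The centered Gaussian field $Z$ on $\R^d\setminus\{0\}$ is invariant in law under dilations and orthogonal maps. Finally, $\K B+Z$ is a pinned field, where $\K$ is given by \eqref{eq:K} and $B$ is an independent two-sided Brownian motion.

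The layers give such a pair in every dimension, with $Z=Z_0$. For $d=2$ one may also take $\kappa=\delta_0$ and let $Z$ be the angular part of the free field; this is the choice of \cite{DMS}. For even $d$, the spherical averages give another example \cite{BG}. Theorem~\ref{thm:main} holds for every choice.

For $a\ge0$ let $R^a\geq 0$ start from $0$ and solve $dR_u=dB_u+a\coth(aR_u)du$, the drift being $1/R_u$ when $a=0$. It has the law of $|W_u+aue|$, where $W$ is a three-dimensional Brownian motion and $e$ is a unit vector \cite{RP}. Since $0\le a\coth(ax)-1/x\le a$, using the same driving noise gives a coupling with
\begin{equation}\label{eq:couple}
R^0_u\le R^a_u\le R^0_u+a|u| .
\end{equation}
We extend $R^a$ to negative times by an independent copy. With $Z$ independent of $R^a$, put
\[
\varphi_a=Z-Q\log|\cdot|-\K R^a,\qquad A_a=|\mu_{\varphi_a}|,\qquad \nu=\mu_{Z-Q\log|\cdot|}.
\]
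By (G3), the law of $\nu$ is invariant under dilations. On compact subsets of $\R^d\setminus\{0\}$, the field $Z$ differs from a pinned field by a continuous Gaussian field. So (G1) and H\"older's inequality show that the $\nu$-mass of a ball or annulus away from $0$ has moments of all orders $q<p$.

\begin{lemma}\label{lem:mom}
Let $0<q<p$. If $q\le1$ or $a>0$, then $\E A_a^q<\infty$.
\end{lemma}

\begin{proof}
Let $\zeta_j$ be the $\nu$-mass of the annulus $\{j\le-\log|y|<j+1\}$, and let $w_j$ be the supremum of $e^{-\gamma\K R^a}$ there. Then $A_a\le\sum_jw_j\zeta_j$, and the $\zeta_j$ are identically distributed and independent of $R^a$. The density of $W_t$ is at most $Ct^{-3/2}$, so
\[
\E\sup_{u\in[t,t+1]}e^{-q\gamma R^a_u}\le C(1+|t|)^{-3/2}.
\]
For $a>0$ the left side decays exponentially. By Jensen's inequality for $\kappa$ and its exponential moment, $\E w_j^q$ satisfies bounds of the same form. Now use subadditivity if $q\le1$ and Minkowski's inequality if $q>1$.
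\end{proof}

\begin{definition}
Let $\alpha\in(\gamma/2,Q]$ and $a=Q-\alpha$, so that $0\le2a/\gamma<p$. The law $\DMS{2,\alpha}$ is that of $\bar\mu_{\varphi_a}$ after reweighting by $A_a^{2a/\gamma}$, with marked points $\infty$ and $0$. To obtain $\DMS{k,\alpha}$, sample $k-2$ independent points from the measure and apply $\psi_w$, where $w$ is the first of them.
\end{definition}

Suppose $d=2$, $\kappa=\delta_0$ and $\alpha=\gamma<2$. In the maxima embedding, the Bessel excursion measure of \cite{DMS} is the law of $m+\varphi_a$ with $m$ sampled from $e^{-2am}dm$; see \cite[Appendix B]{AHS2}. By \eqref{eq:zero}, conditioning it on unit area gives the definition above. At $\alpha=\gamma=2$ there is no reweighting, and the radial part is a pair of three-dimensional Bessel processes.

It will be convenient to write
\[
\cS F(\rho)=\int\E\big[F((\psi_w)_*\rho)\big]\,\rho(dw),
\qquad\text{so that}\qquad
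\DMS{3,\alpha}(F)=\frac{\E[A_a^{2a/\gamma}\,\cS F(\bar\mu_{\varphi_a})]}{\E[A_a^{2a/\gamma}]} .
\]
The expectation in $\cS F$ is over the rotation in $\psi_w$. The function $\cS F$ is invariant under dilations of $\rho$. If $F$ is continuous, then $\cS F$ is continuous at every $\rho$ that does not charge $\{0,\infty\}$.

\section{A limiting procedure for insertions of weight $Q$}\label{sec:limit}

\begin{theorem}\label{thm:sat}
Suppose that $\alpha_i\le Q$ for all $i$ and that $s>0$. Let $I=\{i:\alpha_i=Q\}$. Let $\alpha_i'\uparrow Q$ for $i\in I$, at arbitrary relative speeds, and keep $\alpha'_i=\alpha_i$ for $i\notin I$. Then
\[
\prod_{i\in I}(Q-\alpha_i')^{-1}\;\Pi^{\ba'}_\bz
\]
converges weakly to a finite nonzero measure, which we denote by $\Pi^\ba_\bz$.
\end{theorem}

\subsection{Preliminary calculations and notation}

For $a\ge0$ and $m>0$, let $P_{a,m}$ be the law of the following path $Y$ on $[0,\infty)$. It follows $B_u+au$ until the first time $\sigma$ at which it reaches $m$. It then continues as $m-R^a_{u-\sigma}$, with $R^a$ independent of $B$. Define
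\[
\W_a=\int_0^\infty e^{-2am}P_{a,m}\,dm,\qquad \omega_a(r)=\int_0^re^{-2am}dm .
\]
We need the classical path decompositions of Williams \cite{Wil}; see also \cite{RP} and \cite[Chapters VI and VII]{RY}.
\begin{itemize}
\item[(W1)] If $a>0$, then $2a\W_a$ is the law of $B_u-au$.
\item[(W2)] The restriction of $\W_a$ to $\{\sup Y<r\}$ is $\omega_a(r)$ times the law of $r-R$, where $R$ is the diffusion $R^a$ started from $r$.
\item[(W3)] Under $P_{a,m}$ we can write $Y_u=m-R^a_{u-\sigma}$ for all $u\ge0$, where $R^a$ is two-sided and $-\sigma=\inf\{u:R^a_u=m\}$. Moreover, $(R^a_{-\sigma-u}-m)_{u\ge0}$ is a copy of the one-sided process $R^a$.
\item[(W4)] For each $t>0$, a path from $\W_a$ is a Brownian motion with drift $-a$ on $[0,t]$, followed by an independent path from $\W_a$.
\item[(W5)] Let $L_r$ be the last visit of $R=R^a$ to $r$. For functionals $F_1,F_2\ge0$,
\[
\int_0^\infty\E\big[F_1(R_{[0,\tau]})F_2(R_{\tau+\cdot})\big]d\tau=\int_0^\infty2\omega_a(r)\,\E\big[F_1(R_{[0,L_r]})\big]\,\E_r[F_2(R)]\,dr .
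\]
\end{itemize}
For $a=0$, (W4) follows from (W2) by applying the Markov property at time $t$ and letting $r\to\infty$. Formula (W5) is the last exit decomposition of a transient diffusion \cite{PY}. The factor $2\omega_a(r)$ is the Green function of $R^a$ from $0$ to $r$.

We now build a candidate for the limit. Let $h$ be the field \eqref{eq:h}. Let $\alpha_i\le Q$ be arbitrary and put $a_i=Q-\alpha_i$. Choose $T\ge0$ with $|z_i-z_j|\ge2e^{-T}$ for $1\le i<j\le n$, and let $H=h-X_{T,\infty}$, which is smooth. The processes
\[
B^0_u=-X_{-u,0}(0),\qquad B^i_u=X_{T,T+u}(z_i)\quad(1\le i\le n),\qquad u\ge0,
\]
are independent Brownian motions. Given paths $Y=(Y^0,\dots,Y^n)$, replace $B^0_u$ by $Y^0_u-Qu$, and replace $B^i_u$ by $Y^i_u+Qu$ for $i\ge1$. Call the resulting fields $h^Y$ and $H^Y$. Define
\begin{equation}\label{eq:bracket}
\langle F\rangle^\ba_\bz=\Big(\P\otimes\bigotimes_{i=0}^n\W_{a_i}\Big)\Big[\Theta\,F(\bar\mu_{h^Y})\,|\mu_{h^Y}|^{-s/\gamma}\Big],\qquad \Theta=\prod_{i=1}^ne^{\alpha_iH^Y(z_i)-\alpha_i^2T/2}.
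\end{equation}
This does not depend on $T$. Indeed, increasing $T$ to $T'$ multiplies $\Theta$ by exponential martingales, which give $X_{T,T+u}(z_i)-Qu$ the drift $-a_i$ for $u\le T'-T$. By (W4), the measure is unchanged.

\begin{lemma}\label{lem:gir}
If all $a_i>0$, then $\Pi^\ba_\bz=C_\ba\prod_{i=0}^na_i\,\langle\cdot\rangle^\ba_\bz$. Here $C_\ba$ is a positive continuous function of $\ba\in\R^{n+1}$ that does not depend on $\bz$.
\end{lemma}

\begin{proof}
By (W1), sampling $Y$ from $\bigotimes2a_i\W_{a_i}$ gives $B^0$ the drift $\alpha_0-2Q$ and $B^i$ the drift $\alpha_i$. This adds $(\alpha_0-2Q)b$ to $H$ and $\sum_{i\ge1}\alpha_i\Cov(X_{T,\infty},X_{T,\infty}(z_i))$ to $X_{T,\infty}$. The weight $\Theta$ further adds $\sum_{i\ge1}\alpha_i\Cov(H,H(z_i))$ to $H$. In total, $h$ becomes
\[
h_L+\sum_{i\ge1}\alpha_ib(z_i)+c_\ba ,
\]
where $c_\ba$ is affine in $\ba$ and does not depend on $\bz$. We have $\Var H(z_i)=T+2b(z_i)$, and $\Cov(H(z_i),H(z_j))=-\log|z_i-z_j|+\bar\kappa+b(z_i)+b(z_j)$ for $i\ne j$. So the mean of $\Theta$ is
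\[
\exp\Big(\sum_{1\le i<j}\alpha_i\alpha_j\big(\bar\kappa-\log|z_i-z_j|\big)+s\sum_{i\ge1}\alpha_ib(z_i)\Big).
\]
The terms $b(z_i)$ cancel against those produced by $|\mu_{h^Y}|^{-s/\gamma}$.
\end{proof}

\subsection{Statement of the main lemma and proof of Theorem~\ref{thm:sat}}

\begin{lemma}\label{lem:key}
For any weights $\alpha_i\le Q$, we have $0<|\mu_{h^Y}|<\infty$ almost everywhere. If $s>0$, then $0<\langle1\rangle^\ba_\bz<\infty$, and $\langle F\rangle^{\ba'}_\bz\to\langle F\rangle^\ba_\bz$ for continuous $F$ and $\ba'$ as in Theorem~\ref{thm:sat}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
By Lemmas~\ref{lem:gir} and~\ref{lem:key}, the limit exists and equals $C_\ba\prod_{i\notin I}a_i\,\langle\cdot\rangle^\ba_\bz$.
\end{proof}

Thus, whenever $\Pi^\ba_\bz$ is defined,
\begin{equation}\label{eq:same}
\Pi^\ba_\bz=C\,\langle\cdot\rangle^\ba_\bz\qquad\text{with $C$ independent of $\bz$.}
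\end{equation}
Since the normalized laws converge, Lemma~\ref{lem:cov} also holds when some weights equal $Q$.

\subsection{Proof of Lemma~\ref{lem:key}}

Fix $\mathbf m=(m_0,\dots,m_n)$ and sample $Y^i$ from $P_{a_i,m_i}$, independently of each other and of the layers. Let $\sigma_i$ be the time of the maximum of $Y^i$. Our constants are uniform in $\mathbf m$ and locally uniform in the $a_i\geq 0$. By the definition of $P_{a,m}$ and by (W3), the variable
\[
\Xi=1+\sum_{i=0}^n\Big(\sup_{u\ge0}\frac{|Y^i_u|}{1+u}+\sup_{u\ge0}\frac{m_i-Y^i_u}{1+|u-\sigma_i|}\Big)
\]
has uniformly bounded exponential moments of every order.

\emph{Step 1: the field near the marked points.} Let $N_i=\{0<|y-z_i|\le e^{-T}\}$ for $i\ge1$. Let $N_0=\{|y|\ge L\}$, where $L=1+\max_{i\ge1}|z_i|$. Put $z_i^*=z_i$ for $i\ge1$ and $z_0^*=0$. Define paths on $\R$ by
\[
\hat Y^0_u=\begin{cases}Y^0_{-u},&u\le0,\\-Qu,&u>0,\end{cases}\qquad\qquad
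\hat Y^i_u=\begin{cases}Y^i_{u-T}-QT,&u\ge T,\\-Qu,&u<T.\end{cases}
\]
For $j\ge1$, the stretch $B^j$ affects the field only within distance $e^{-T}$ of $z_j$. Also $\K$ maps the path $u\mapsto u$ to $\bar\kappa-\log|\cdot|$. Hence, for $y\in N_i$,
\begin{equation}\label{eq:local}
h^Y(y)=Z_{z_i^*}(y-z_i^*)-Q\log|y-z_i^*|+\K\hat Y^i(y-z_i^*)+\mathcal E_i(y).
\end{equation}
Here $\mathcal E_0=Q\bar\kappa$. For $i\ge1$, the term $\mathcal E_i$ is $Q\bar\kappa+H^Y$ minus the part $u<T$ of $Z_{z_i}(\cdot-z_i)$. Consequently there is a variable $\mathcal G\geq 0$, depending only on the layers and having all exponential moments, such that
\[
\max_i\sup_{N_i}|\mathcal E_i|+|\log\Theta|\le C(\mathcal G+\Xi).
\]
The chaos of the first two terms in \eqref{eq:local} is a translated copy $\nu_i$ of $\nu$, independent of $Y$.

\emph{Step 2: uniform integrability.} Put $t_i=T+\sigma_i$ for $i\ge1$ and $t_0=-\sigma_0-\log L-1$. From the definition of $\Xi$,
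\[
\hat Y^i_u\ge m_i-C\,\Xi\,(1+|u-t_i|)\qquad\text{for all }u\in\R .
\]
So $\K\hat Y^i(y-z_i^*)\ge m_i-C\Xi$ on the annulus $\{t_i\le-\log|y-z_i^*|<t_i+1\}$, which lies in $N_i$. The $\nu_i$-mass of this annulus has the law of $\zeta_0$, because $t_i$ is independent of $\nu_i$. Therefore $|\mu_{h^Y}|\ge e^{\gamma m_i}\xi_i$, where $\xi_i$ has uniformly bounded negative moments of every order. Take $i$ with $m_i$ maximal. If $s>0$, H\"older's inequality gives
\begin{equation}\label{eq:dom}
\E\big[(\Theta\,|\mu_{h^Y}|^{-s/\gamma})^2\big]^{1/2}\le Ce^{-s\max_im_i}.
\end{equation}
The right side is integrable in $\mathbf m$. The same bound holds for $\ba'$ near $\ba$, with $s/2$ in the exponent.

\emph{Step 3: convergence for fixed $\mathbf m$.} For $i\in I$, build the paths with parameters $a\in[0,1]$ from a single Brownian motion and the coupling \eqref{eq:couple}. As $a\downarrow0$, the hitting time of $m_i$ increases to its value at $a=0$, and the path converges locally uniformly. Almost surely $R^0_u\ge u^{1/3}$ for all large $u$. Hence there is a finite random $C'$, the same for all $\ba'$, with
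\[
-C'(1+u)\le Y^i_u\le C'-u^{1/3}\qquad\text{for all $i$ and $u\geq 0$.}
\]
It follows that $\Theta$ converges, and that the difference between the fields for $\ba'$ and $\ba$ tends to $0$ locally uniformly off $\bz$. Moreover, by \eqref{eq:local}, the density of $\mu_{h^Y}$ with respect to $\nu_i$ on $N_i$ is at most
\[
C''\exp\big(-\gamma\,\big|\log|y-z_i^*|\big|^{1/3}\big),
\]
with $C''$ random and independent of $\ba'$. This function is almost surely $\nu_i$-integrable, because $\sum_j\E[(e^{-\gamma|j|^{1/3}}\zeta_j)^{1/2}]<\infty$. So the mass is finite, and $\mu_{h^Y}$ converges almost surely in total variation by dominated convergence.

By \eqref{eq:dom}, the expectation in \eqref{eq:bracket} converges for each $\mathbf m$. A second use of \eqref{eq:dom} lets us integrate against $\prod_ie^{-2a_im_i}dm_i$. \qed

\section{Equivalence of the two spheres}\label{sec:equi}

Theorem~\ref{thm:main} follows from two identities. Let $\delta_\tau(y)=e^{-\tau}y$.

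\begin{proposition}\label{prop:two}
Let $a=Q-\alpha\ge0$. Suppose that $a>0$, or that the radial decomposition is the one given by the layers. Then for all $F\ge0$,
\[
\langle F\rangle^{\alpha,\alpha}_{\infty,0}=C\int_\R\E\big[A_a^{2a/\gamma}F((\delta_\tau)_*\bar\mu_{\varphi_a})\big]\,d\tau .
\]
\end{proposition}

\begin{proposition}\label{prop:add}
For any weights $\alpha_i\le Q$ and any measurable $F(\rho,z)\ge0$,
\[
\Big\langle\rho\mapsto\int F(\rho,z)\,\rho(dz)\Big\rangle^\ba_\bz=C\int_{\R^d}\big\langle F(\cdot,z)\big\rangle^{\ba,\gamma}_{\bz,z}\,dz .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one of the weights in $(\alpha,\alpha,\gamma,\dots,\gamma)$ equals $Q$, then $s>0$. Indeed, $s=(k-2)\gamma$ when $\alpha=Q$, and $s\ge2\alpha-\gamma$ when $\gamma=Q$. So \eqref{eq:same} applies.

Assume first the hypothesis of Proposition~\ref{prop:two}. Let $G\ge0$ be bounded, and apply Proposition~\ref{prop:add} with $\bz=(\infty,0)$ and
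\[
F(\rho,z)=\1\{1\le|z|\le e\}\,\E\big[G((\psi_z)_*\rho)\big].
\]
For each $w\ne0$, the set of $\tau$ with $1\le|\delta_\tau w|\le e$ has length one. By Proposition~\ref{prop:two}, the left side is therefore $C\,\E[A_a^{2a/\gamma}\cS G(\bar\mu_{\varphi_a})]$. By \eqref{eq:same} and Lemma~\ref{lem:cov}, the integrand on the right is $\Pi^{\alpha,\alpha,\gamma}_{\infty,0,e_1}(G)$ times a function of $z$ that does not depend on $G$. Taking $G=1$ shows that $\Pi^{\alpha,\alpha,\gamma}_{\infty,0,e_1}(1)$ is finite. Dividing the two identities gives $\DMS{3,\alpha}=\DKRV{\alpha,\alpha,\gamma}$.

Now let $a=0$, with any radial decomposition. Under the coupling \eqref{eq:couple}, $\mu_{\varphi_{a'}}$ tends to $\mu_{\varphi_0}$ in total variation as $a'\downarrow0$. Also $A_{a'}^{2a'/\gamma}\to1$ in $L^1$, since it is eventually bounded by $1+A_0^{1/2}$. So $\DMS{3,Q}$ is the weak limit of $\DMS{3,Q-a'}$. We have just shown that the latter does not depend on the decomposition. Hence neither does $\DMS{3,Q}$, and the previous case applies.

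For $k>3$, start from $\bz=(\infty,0,e_1)$, apply Proposition~\ref{prop:add} a further $k-3$ times, and use \eqref{eq:same}.
\end{proof}

\subsection{The location of the maximum}

Given $Y^0$ and $Y^1$, let $Y$ be the two-sided path with $Y_u=Y^1_u$ and $Y_{-u}=Y^0_u$ for $u\ge0$. For $a>0$, the next lemma is the identity behind the uniform embedding in \cite{AHS2}.

\begin{lemma}\label{lem:unif}
Let $a\ge0$. The law of $c+Y$ under $e^{-2ac}dc\otimes\W_a\otimes\W_a$ equals the law of $m-R^a_{\cdot-\tau}$, where $(m,\tau)$ is sampled independently from $\frac12e^{-2am}dm\,d\tau$ on $\R^2$.
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $c+Y$ and $\tau$ its location. By symmetry we may restrict to $\tau>0$. With $r=\sup Y^1$ we have $m=c+r$, this event is $\{\sup Y^0<r\}$, and
\[
e^{-2ac}dc\;e^{-2ar}dr=e^{-2am}dm\,dr .
\]
Consider the path $m-(c+Y)$ seen from time $\tau$. To the right it is an independent copy of $R^a$. To the left, by (W3), it is a copy of $R^a$ run until its last visit to $r$, which takes time $\tau$. It then continues as $r-Y^0$. By (W2), this last piece is the diffusion started from $r$, with total mass $\omega_a(r)$. Integrating over $r$ and applying (W5), the left path together with $\tau$ has law $\frac12\,d\tau$ times the law of $R^a$.
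\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\phi_Y=\K Y+Z-Q\log|\cdot|$. We claim that
\begin{equation}\label{eq:twopt}
\langle F\rangle^{\alpha,\alpha}_{\infty,0}=C\,(\P\otimes\W_a\otimes\W_a)\big[F(\bar\mu_{\phi_Y})\,|\mu_{\phi_Y}|^{2a/\gamma}\big].
\end{equation}
For the layer decomposition, take $T=0$ in \eqref{eq:bracket}. Then $\Theta=1$, $s=-2a$ and $h^Y=\phi_Y+Q\bar\kappa$, which gives the claim.

For a general decomposition and $a>0$, use the pinned field $h=\K B+Z$. Let $k_0$ be the image under $\K$ of the path $u\mapsto|u|$. Since $\Cov(B_u,B_{u'})=\frac12(|u|+|u'|-|u-u'|)$, the kernel $\Cov(h(x),h(y))-\frac12k_0(x)-\frac12k_0(y)$ is invariant under dilations and orthogonal maps. This forces $\ell=\frac12k_0+\frac12\log|\cdot|$, up to a constant. Hence $h_L$ equals $\phi_Y$ up to a constant, with $Y_u=B_u-a|u|$. Now \eqref{eq:twopt} follows from (W1), Lemma~\ref{lem:cov} and \eqref{eq:same}.

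By the dilation invariance of $Z$, the chaos of the field built from the path $m-R^a_{\cdot-\tau}$ has the law of $e^{\gamma m}(\delta_\tau)_*\mu_{\varphi_a}$. Apply Lemma~\ref{lem:unif}, and use \eqref{eq:zero} with $s=-2a$ on both sides.
\end{proof}

\subsection{The rooted measure}

Let $X^{x,Y}$ denote the layers above $T$ after the spine $X_{T,T+u}(x)$, $u\ge0$, has been replaced by $Y_u+Qu$.

\begin{lemma}\label{lem:root}
Let $a=Q-\gamma$. Put $c_\gamma=2a$ if $a>0$, and $c_\gamma=1$ if $a=0$. For every measurable function $F\ge0$ of the layers above $T$ and of a point,
\[
\E\int F(X,x)\,M_T(dx)=c_\gamma\int(\P\otimes\W_a)\big[F(X^{x,Y},x)\big]\,dx .
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_c$. Suppose first that $F$ is bounded, vanishes for $x$ outside a bounded set, and depends only on the layers up to $T+u$. By uniform integrability, $\E\int F\,dM^r_T$ can be computed with the martingale of (G4) at time $u$. Its exponential factor makes $Y^x$ a standard Brownian motion on $[0,u]$, and does not affect the remainder. The factor $(r-Y^x_u)\1\{\sup_{[0,u]}Y^x<r\}$ then turns Wiener measure into $r$ times the law of $r-R$, where $R$ is a three-dimensional Bessel process started from $r$. By (W2) we obtain
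\[
\E\int F\,dM^r_T=\int(\P\otimes\W_0)\big[F(X^{x,Y},x);\ \sup Y<r\big]\,dx .
\]
On bounded sets of $x$ both sides are finite measures, so the identity extends to all $F$ by a monotone class argument. Now let $r\uparrow\infty$. For $\gamma<\gamma_c$ the proof is the same, without truncation and with (W1) in place of (W2).
\end{proof}

We will apply the lemma to functions of the chaos. At positive distance from $x$, the layers $X^{x,Y}$ depend only on a finite stretch of $Y$. By (W4), their law there is absolutely continuous with respect to $\P$. So away from $x$, the chaos of $X^{x,Y}$ as a function of the layers agrees with the one obtained by adding a continuous function to the field. It has no atom at $x$, since the chaos has no atoms under $\P$.

\begin{proof}[Proof of Proposition~\ref{prop:add}]
The brackets do not depend on $T$. By monotone convergence, we may therefore assume that $F(\cdot,z)=0$ unless $|z-z_i|\ge2e^{-T}$ for all $i\ge1$. For such $z$, (G4) gives
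\[
\mu_{h^Y}(dz)=C\,e^{\gamma H^Y(z)-\gamma^2T/2}\,M_T(dz).
\]
Condition on $Y$ and on the layers below $T$, and apply Lemma~\ref{lem:root}. This replaces the spine at $z$, above $T$, using a new path from $\W_{Q-\gamma}$. It leaves the spines at the $z_i$ unchanged. The exponential above is the additional factor in $\Theta$. The normalization of $\rho(dz)$ contributes $|\mu_{h^Y}|^{-1}$, which changes $s$ into $s+\gamma$. The result is \eqref{eq:bracket} for $(\bz,z)$ and $(\ba,\gamma)$.
\end{proof}

\section{Chaos conditioned on large mass}\label{sec:univ}

In this section $a=Q-\gamma$, so that $2a/\gamma=p-1$. Let $g_*(v)=v^{p+1}/(1+v^{p+1})$. Let $\mathcal C$ be the class of $C^2$ functions $g$ on $(0,\infty)$ with $|g|+|vg'|+|v^2g''|\le Cg_*$. It contains $g_*$. For $g\in\mathcal C$ and a bounded function $G$ of $j$ points, put
\[
\Phi^{g,G}_\lambda(M)=\lambda^p\,g(|M|/\lambda)\int G\,d\bar M^{\otimes j},\qquad \Phi^{g,G}_\lambda(0)=0 .
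\]
We mainly use functions of the form
\begin{equation}\label{eq:G}
G(x_1,\dots,x_j)=\chi(x_1)\,\E\big[\Gamma\big(\psi_{x_2-x_1}(x_3-x_1),\dots,\psi_{x_2-x_1}(x_j-x_1)\big)\big],
\end{equation}
where $\chi$ is continuous on $\overline U$ and $\Gamma$ is continuous on $(\Sph)^{j-2}$. Such a $G$ is continuous off $\{x_1=x_2\}$. Write $F_\Gamma(\rho)=\int\Gamma\,d\rho^{\otimes(j-2)}$.

\begin{proposition}\label{prop:univ}
There is $C_*\in(0,\infty)$, not depending on $X$ or $U$, such that for $M$ as in Theorem~\ref{thm:univ}, $g\in\mathcal C$ and $G$ as in \eqref{eq:G},
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\E\,\Phi^{g,G}_\lambda(M)=C_*\int_U\chi(x)e^{pd\,f(x,x)}dx\;\int_0^\infty g(v)v^{-p-1}dv\;\;\DMS3(F_\Gamma).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By the Stone--Weierstrass theorem, the products $\chi(x)F_\Gamma(\rho)$ span a dense set of continuous functions of $(x,\rho)$. The indicator of $(v_0,\infty)$ can be approximated from above and below by members of $\mathcal C$. So \eqref{eq:limit} extends to such indicators and to all continuous functions of $(x,\rho)$. Divide by the resulting limit of $\lambda^p\,\P(|M|>\lambda)$ and apply Theorem~\ref{thm:main}.
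\end{proof}

We prove Proposition~\ref{prop:univ} first for $X_{T,\infty}$, and then transfer it by interpolation.

\subsection{The reference fields}

\begin{lemma}\label{lem:ref}
The limit \eqref{eq:limit} holds for $X=X_{T,\infty}$, for every $T\in\R$. For these fields we also have $\E\,\Phi^{g,G}_\lambda(M)\to0$ when $G=\beta(|x_1-x_2|)$, with $\beta$ bounded and continuous and $\beta(0)=0$.
\end{lemma}

\begin{proof}
The field $X_{T,\infty}$ has the law of $X_{0,\infty}(e^T\cdot)$. By (G3), passing from $0$ to $T$ multiplies the limit by $e^{dT-p\gamma QT}=e^{-pdT}$. This matches \eqref{eq:fT}, so we may take $T=0$. Fix a ball $U'\supset\overline U$.

\emph{Step 1: the rooted field.} Let $x\in U'$. Sample $Y$ from $P_{a,m}$ and write $Y_u=m-R^a_{u-\sigma}$ as in (W3). The rooted field of Lemma~\ref{lem:root}, evaluated at $x+y$, is
\begin{equation}\label{eq:rooted}
m+Q\bar\kappa+Z_x(y)-Q\log|y|-\K R^a(e^\sigma y)+\mathcal E(y).
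\end{equation}
Here $\mathcal E=\K D-Z^-$, where $Z^-$ is the part $u<0$ of $Z_x$ and
\[
D_u=(R^a_{u-\sigma}-m-Qu)\1_{u<0}.
\]
By (W3), the law of $D$ does not depend on $m$, and $\sup_u|D_u|/(1+|u|)$ has all exponential moments. Recall that $\kappa$ has density at most $Ce^{2v}$, and that $Z^-$ is smooth and vanishes at $0$. Hence $|\mathcal E(y)|\le\Xi'|y|$ on $U'-U'$, where $\Xi'$ has exponential moments of every order, uniformly in $x$ and $m$.

Put $\varphi=Z_x(e^{-\sigma}\cdot)-Q\log|\cdot|-\K R^a$. Since $Z_x$ is dilation invariant and independent of $R^a$, the field $\varphi$ has the law of $\varphi_a$ for every $m$. For $V\in\{U,U'\}$, the image of the rooted chaos on $V$ under $y\mapsto e^\sigma(y-x)$ is $e^{\gamma(m+Q\bar\kappa)}\eta_V$, where
\[
\eta_V(dy)=\1\{x+e^{-\sigma}y\in V\}\,e^{\gamma\mathcal E(e^{-\sigma}y)}\,\mu_\varphi(dy).
\]
As $m\to\infty$ we have $\sigma\to\infty$ in probability. Hence $\eta_V-\mu_\varphi\to0$ in total variation, in probability, if $x\in V$. If $x\notin\overline V$, then $|\eta_V|\to0$ in probability.

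Fix $q\in(p-1,p)$. Uniformly in $x\in U'$ and $m$,
\begin{equation}\label{eq:eta}
\E|\eta_{U'}|^q\le C,\qquad \E|\eta_{U'}|^{-1}\le C .
\end{equation}
The first bound follows from Lemma~\ref{lem:mom} and H\"older's inequality. For the second, convexity gives $e^\sigma(U'-x)\supset U'-x$. The latter set contains one of a fixed finite family of closed balls avoiding $0$, and $\mu_\varphi$ has all negative moments on each of them.

\emph{Step 2: convergence of the integrand.} Apply Lemma~\ref{lem:root} to the point $x_1$, and substitute $m=t+\gamma^{-1}\log\lambda-Q\bar\kappa$. Since $1+2a/\gamma=p$, the powers of $\lambda$ cancel, and
\begin{equation}\label{eq:palm}
\E\,\Phi^{g,G}_\lambda(M)=C\int_Udx\int_\R dt\;\1_{m>0}\,e^{-2at}\,\E\Big[\frac{g(e^{\gamma t}|\eta_U|)}{e^{\gamma t}|\eta_U|}\,G_x\Big].
\end{equation}
Here $G_x=\chi(x)\,\cS F_\Gamma(\bar\eta_U)$ for $G$ as in \eqref{eq:G}, and $G_x=\int\beta(e^{-\sigma}|w|)\bar\eta_U(dw)$ in the second case. The function $g(v)/v$ is bounded and continuous. By Step 1, the expectation converges for each $(x,t)$, and the limit is $0$ in the second case. In the first case, the change of variables $v=e^{\gamma t}A_a$ shows that the integral of the limit is
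\[
\frac C\gamma\int_U\chi\,dx\,\int_0^\infty g(v)v^{-p-1}dv\;\E\big[A_a^{2a/\gamma}\cS F_\Gamma(\bar\mu_{\varphi_a})\big].
\]
This has the form \eqref{eq:limit}.

\emph{Step 3: exchanging limit and integral.} The integrand in \eqref{eq:palm} is bounded by a constant times the one for $(g,G)=(g_*,1)$. By the generalized dominated convergence theorem, it suffices to show that in this special case the integrals converge to the integral of the limit. To see this, sample the root from the chaos on $U'$ instead. With the same constant $C$,
\[
\E\,\Phi^{g_*,1}_\lambda(M)=C\int_{U'}dx\int_\R dt\;\1_{m>0}\,e^{-2at}\,\E\Big[\frac{g_*(e^{\gamma t}|\eta_U|)}{e^{\gamma t}|\eta_{U'}|}\Big].
\]
The function $g_*$ is increasing, and $g_*(v)/v\le\min(v^q,v^{-1})$. By \eqref{eq:eta}, the integrand is therefore at most $Ce^{-2at}\min(e^{\gamma qt},e^{-\gamma t})$. This is integrable because $\gamma q>2a$. The integrand has the same limit as before for $x\in U$, and it tends to $0$ for $x\notin\overline U$. As $\partial U$ is Lebesgue null, dominated convergence concludes the proof.
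\end{proof}

\subsection{Interpolation and proof of Proposition~\ref{prop:univ}}

\begin{lemma}\label{lem:interp}
Let $X^0,X^1$ be admissible near $\overline U$, with chaos $M^0,M^1$ on $U$. Let $\Delta$ be the difference of their covariances, and put
\[
\Delta^*(x_1,\dots,x_{j+2})=\max_{l,l'}|\Delta(x_l,x_{l'})| .
\]
Let $g\in\mathcal C$. Let $G$ be continuous off $\{x_1=x_2\}$, with $|G|\le\chi(x_1)$ for a continuous function $\chi$. Then
\[
\big|\E\,\Phi^{g,G}_\lambda(M^1)-\E\,\Phi^{g,G}_\lambda(M^0)\big|\le C\;\E\,\Phi^{g_*,\,\chi(x_1)\Delta^*}_\lambda(M^0),
\]
where $C$ depends only on $d,\gamma,g,j$ and an upper bound for $|\Delta|$ on $\overline U\times\overline U$.
\end{lemma}

\begin{proof}
Take the two fields independent, and let $\Delta_\eps$ be the covariance of $X^1_\eps$ minus that of $X^0_\eps$. For $\theta\in[0,1]$, let $M=M^\theta_\eps$ be the approximate measure in \eqref{eq:gmc} on $U$, built from $\sqrt{1-\theta}\,X^0_\eps+\sqrt\theta\,X^1_\eps$. Write
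\[
\Phi^{g,G}_\lambda(M)=\Lambda(|M|)\int G\,dM^{\otimes j},\qquad \Lambda(v)=\lambda^pg(v/\lambda)v^{-j}.
\]
As a function of the continuous field, this has bounded first and second derivatives. Gaussian integration by parts gives
\begin{align*}
\frac{d}{d\theta}\E\,\Phi^{g,G}_\lambda(M)=\frac{\gamma^2}2\,\E\int G\,\Big[&\Lambda\sum_{l,l'\le j}\Delta_\eps(x_l,x_{l'})+\Lambda'\int\Big(2\sum_{l\le j}\Delta_\eps(x_l,y)+\Delta_\eps(y,y)\Big)M(dy)\\
&+\Lambda''\iint\Delta_\eps(y,y')M(dy)M(dy')\Big]\,dM^{\otimes j},
\end{align*}
where $\Lambda$ and its derivatives are evaluated at $|M|$. Since $|\Lambda|+|v\Lambda'|+|v^2\Lambda''|\le C\lambda^pg_*(v/\lambda)v^{-j}$, we obtain
\begin{equation}\label{eq:der}
\Big|\frac{d}{d\theta}\E\,\Phi^{g,G}_\lambda(M^\theta_\eps)\Big|\le C\;\E\,\Phi^{g_*,\,|G|\Delta_\eps^*}_\lambda(M^\theta_\eps).
\end{equation}
Apply \eqref{eq:der} with $g=g_*$ and any bounded $G'\ge0$ in $j+2$ variables. Gronwall's lemma gives
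\[
\E\,\Phi^{g_*,G'}_\lambda(M^\theta_\eps)\le e^{C\sup|\Delta_\eps|}\;\E\,\Phi^{g_*,G'}_\lambda(M^0_\eps).
\]
Insert this into \eqref{eq:der} with $G'=\chi(x_1)\Delta^*_\eps$, and integrate over $\theta$. This proves the inequality for $M^1_\eps$ and $M^0_\eps$.

Finally let $\eps\to0$. The kernels $\Delta_\eps$ converge uniformly on $\overline U\times\overline U$. By (G1), the measures converge weakly on $\overline U$, in probability, to limits without atoms. For fixed $\lambda$ the functionals are bounded and continuous at such limits, so the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:univ}]
Fix $\delta>0$. Take a finite continuous partition of unity $(\chi_i)$ on $\overline U$, with $\chi_i$ supported within distance $\delta$ of a point $y_i\in\overline U$. Put $T_i=\bar\kappa-f(y_i,y_i)$, and let $M^i$ be the chaos of $X_{T_i,\infty}$ on $U$.

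By \eqref{eq:fT}, the function $\Delta_i=f-f_{T_i}$ vanishes at $(y_i,y_i)$. The $T_i$ lie in a fixed compact set, so the $\Delta_i$ are uniformly bounded and equicontinuous. Hence, when $\chi_i(x_1)\ne0$,
\[
\Delta_i^*\le o_\delta(1)+C\sum_{l=2}^{j+2}\min\big(1,|x_l-x_1|/\delta\big),
\]
uniformly in $i$. Lemma~\ref{lem:interp} and both parts of Lemma~\ref{lem:ref} give
\[
\limsup_{\lambda\to\infty}\Big|\E\,\Phi^{g,\chi_i(x_1)G}_\lambda(M)-\E\,\Phi^{g,\chi_i(x_1)G}_\lambda(M^i)\Big|\le o_\delta(1)\int_U\chi_i\,dx .
\]
Sum over $i$, and evaluate the terms with $M^i$ by Lemma~\ref{lem:ref}. Up to an error $o_\delta(1)$, we obtain \eqref{eq:limit} with $\sum_i\chi_i(x)e^{pd\,f(y_i,y_i)}$ in place of $e^{pd\,f(x,x)}$. Let $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cont}}

We now display the parameter of the chaos as a superscript. Let $\gamma\uparrow\gamma_c$, so that $a=Q-\gamma\sim\gamma_c-\gamma$. We first prove a uniform moment bound.

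Let $X=X_{0,\infty}$, and let $U'$ be a ball of diameter one. Apply Lemma~\ref{lem:root}, with parameter $\gamma$, to the function $1/\mu^{\gamma_c}_X(U')$. In \eqref{eq:rooted} we have $|y|\le1$ and $Q\ge\gamma_c$, so replacing $-Q\log|y|$ by $-\gamma_c\log|y|$ lowers the field. The proof of the second bound in \eqref{eq:eta} is uniform in $a\le1$. It shows that, under $P_{a,m}$, the inverse of the critical mass of $U'$ has mean at most $Ce^{-\gamma_cm}$. Since $c_\gamma=2a$, and the constant in (G4) stays bounded, this gives
\[
\E\big[\mu^\gamma_X(U')/\mu^{\gamma_c}_X(U')\big]\le Ca .
\]
By H\"older's inequality and (G1),
\[
\E\big[(\mu^\gamma_X(U')/a)^{1/3}\big]\le C\,\E\big[\mu^{\gamma_c}_X(U')^{1/2}\big]^{2/3}\le C .
\]

Use the layer decomposition and the coupling \eqref{eq:couple}. On an annulus, $Z_0-X$ is a continuous Gaussian field, so $\E(\zeta_0/a)^{1/4}\le C$. The bound $\E w_j^{1/4}\le C(1+|j|)^{-3/2}$ from Lemma~\ref{lem:mom} is uniform, because $R^a\ge R^0$. Hence the mass of $a^{-1}\mu^\gamma_{\varphi_a}$ outside $\{|\log|y||\le n\}$ has $1/4$-th moment $O(n^{-1/2})$, and its total mass has bounded $1/4$-th moment, uniformly in $\gamma$.

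Together with (G2), this shows that $a^{-1}\mu^\gamma_{\varphi_a}$ converges weakly on $\Sph$, in probability, to a constant multiple of $\mu^{\gamma_c}_{\varphi_0}$. It also shows that $(A_a/a)^{2a/\gamma}\to1$ in $L^1$. By the continuity of $\cS F$, the law $\DMS3$ at $\gamma$ converges to the one at $\gamma_c$. Theorem~\ref{thm:main} transfers this to the Liouville measures. \qed

\end{document}
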